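# A short proof of the integral equation for Root's barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Mijatović and Oberhauser showed that Root's barrier function for an atom-free law solves a nonlinear integral equation, and that the equation determines it when it is continuous. We give short proofs of both statements. The equation follows from a countability argument, the strong Markov property and optional stopping. Uniqueness follows from the maximum principle for the heat equation. We use no local time, viscosity solutions or obstacle problem. The argument also removes the continuity hypothesis, and so characterises the barrier of every atom-free centred law.

## 1. Statements and previous work

Throughout, $B$ is a standard Brownian motion started at $0$, and $\mu$ is an atom-free probability measure on $\mathbb R$ with mean zero.

A *barrier function* is a lower semicontinuous function $a:\mathbb R\to[0,\infty]$. It is *regular*, in the sense of Loynes, if $a(x)>0$ implies that $a>0$ on the segment from $0$ to $x$. *Root's barrier function* $r$ is the regular barrier function for which
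$$\tau=\inf\{t\ge0:\ t\ge r(B_t)\}$$
is a.s. finite, $B_\tau\sim\mu$, and $(B_{t\wedge\tau})_{t\geq 0}$ is uniformly integrable [R, L, GOR]. As in [GMO], its existence is the starting point, and we use only these defining properties. Since $\mu\neq\delta_0$, we have $r(0)>0$, so taking the infimum over $t>0$ gives the same $\tau$.

For $t>0$ put
$$p(t,x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad g(t,x)=\int_0^t p(s,x)\,ds=\sqrt{\frac{2t}{\pi}}\,e^{-x^2/2t}-|x|\operatorname{Erfc}\Big(\frac{|x|}{\sqrt{2t}}\Big),$$
and set $p=g=0$ for $-\infty\le t\le0$. Then
$$\mathbb E|B_t-x|=|x|+g(t,x)\qquad(t\ge0),\tag{1}$$
because both sides agree at $t=0$ and have $t$-derivative $p(t,x)$. Let
$$\varphi(x)=\int|x-y|\,\mu(dy)-|x|,$$
which is $u_{\delta_0}(x)-u_\mu(x)$ in the notation of [GMO]. The integral equation for an unknown function $a$ is
$$\varphi(x)=g(a(x),x)-\int_{\{y:\,a(y)<a(x)\}}g\big(a(x)-a(y),x-y\big)\,\mu(dy),\qquad x\in\mathbb R.\tag{E}$$
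In terms of
$$w_a(t,x)=\varphi(x)-g(t,x)+\int g\big(t-a(y),x-y\big)\,\mu(dy),$$
it says that $w_a(a(x),x)=0$. Where $a(x)=\infty$, we read $w_a(\infty,x)$ as the limit as $t\to\infty$. Remark 2 shows that uniqueness does not depend on this convention.

**Theorem 1.** *The function $r$ solves* (E). *More precisely, $w_r(t,x)=0$ whenever $r(x)\le t\le\infty$.*

Say that $a$ has the *intermediate value property* if it maps intervals to intervals of $[0,\infty]$.

**Theorem 2.** *Let $a$ be a regular barrier function with the intermediate value property, for instance a continuous one. If $a$ solves* (E), *then $a=r$.*

**Theorem 3.** *The function $r$ has the intermediate value property. Hence, for every atom-free centred $\mu$, it is the unique regular barrier function with this property that solves* (E).

### Previous results

That $r$ solves (E) is the main theorem of [GMO] (Theorem 2 there). Its proof has three parts:

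1. The identity $\tau=r(B_\tau)$ is derived from lower bounds on Brownian tube probabilities, Loynes regularity and a pathwise argument.
2. The Itô–Tanaka formula is applied, and increments of local time are conditioned on $B_\tau$.
3. The identity $\mathbb E|B_{t\wedge\tau}-x|=\mathbb E|B_\tau-x|$ for $t\ge r(x)$ is quoted from [CW, GOR].

Theorem 2, in the case where both $a$ and $r$ are continuous, is Corollary 2 of [GMO]. Its proof uses the equivalence of distributional and viscosity solutions, and the uniqueness theorem for the obstacle problem from [GOR].

I know of no later proof of either result. Bayraktar and Bernhardt [BB] give sufficient conditions for $r$ to be continuous. De Angelis and Kitapbayev [DK] prove uniqueness for atom-free laws in the different setting of Rost's reversed barriers. Both [DK] and [GMO, Remark 6] point out that the uniqueness result for Root's barrier does not cover laws such as the Cantor distribution.

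### What is new

The proof of Theorem 1 keeps the three-part outline above, but proves each part from scratch in a few lines. The main simplification is in part 1. It needs no Brownian estimate and no regularity, only the fact that an open subset of $\mathbb R$ has countably many components. Parts 2 and 3 need no local time. The no-crossing observation behind part 3 is from [CW, proof of Theorem 3.1]. A time-slicing argument related to part 1 appears in [KK, Proposition 3.9].

The proof of Theorem 2 uses only the linear heat equation. Its Steps 1 and 3 are maximum-principle versions of steps in Peskir's uniqueness argument [P]. Step 2 is an instance of the domination principle of potential theory, which we prove directly by shifting the heat kernel.

Theorems 1 and 2 recover both results of [GMO] in full. Theorem 3 is needed only for the extension to discontinuous barriers, which appears to be new.

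## 2. Proof of Theorem 1

**(a) We have $\tau=r(B_\tau)$ almost surely.** Lower semicontinuity gives $r(B_\tau)\le\tau$. Suppose that $r(B_\tau)<c<\tau$ for some rational $c$. For $c<s<\tau$ we have $r(B_s)>s>c$. So $B_s$ lies in the open set $\{r>c\}$ for these $s$, while $B_\tau$ does not. By continuity of the path, $B_\tau$ is an endpoint of a component of $\{r>c\}$. As $c$ runs over the rationals, these endpoints form a deterministic countable set. That set is $\mu$-null, which proves (a).

**(b) A formula for $w_r$.** Fix $0\le t<\infty$. By (1) and the strong Markov property at $\tau$,
$$|x|+g(t,x)=\mathbb E|B_t-x|=\mathbb E|B_{t\wedge\tau}-x|+\mathbb E\,g(t-\tau,\,x-B_\tau).$$
By (a), the last term equals $\int g(t-r(y),x-y)\,\mu(dy)$. Therefore
$$w_r(t,x)=\mathbb E|B_\tau-x|-\mathbb E|B_{t\wedge\tau}-x|.$$
By uniform integrability, this tends to $0$ as $t\to\infty$.

**(c) Vanishing on the barrier.** Let $r(x)\le t<\infty$. Then $B$ does not visit $x$ during $[t,\tau)$, so
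$$|B_\tau-x|-|B_{t\wedge\tau}-x|=\operatorname{sgn}(B_{t\wedge\tau}-x)\,(B_\tau-B_{t\wedge\tau}).$$
The right side has mean zero by optional stopping. Hence $w_r(t,x)=0$. ∎

## 3. Proof of Theorem 2

Write $H=\partial_t-\frac12\partial_{xx}$. We use the two classical maximum principles.

**Weak maximum principle.** *Let $f$ be continuous on $[0,\infty)\times\mathbb R$ and bounded on each strip $[0,T]\times\mathbb R$. If $f(0,\cdot)\le0$, and $Hf\le0$ as a distribution on the open set $\{f>0\}$, then $f\le0$.*

We recall the usual proof. Suppose that $f$ is positive at some point with $t<T$. Put $\psi=x^2+t+(T-t)^{-1}$, so that $H\psi>0$. For small $\eta>0$, the function $f-\eta\psi$ has a positive maximum on $[0,T)\times\mathbb R$, and its maximisers form a compact subset of $\{f>0,\ t<T\}$. A fine enough mollification $\tilde f$ satisfies $H\tilde f\le0$ near that subset, and $\tilde f-\eta\psi$ has a local maximum there. At that point $H(\tilde f-\eta\psi)\ge0$, a contradiction.

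**Strong maximum principle** [N]. *Let $k\ge0$ be a classical solution of $Hk=0$ on an open set $Q$, vanishing at $z\in Q$. Then $k$ vanishes at every point that can be reached from $z$ by a polygonal path in $Q$ along which $t$ does not increase.*

For any barrier function $b$, the function $w_b$ is continuous and bounded on strips, and $w_b(0,\cdot)=\varphi$. On $\{t>0\}$ we have $Hg=dt\,\delta_0(dx)$. Also $\frac12\varphi''=\mu-\delta_0$. Hence
$$Hw_b=-\mathbf 1_{\{t<b(x)\}}\,dt\,\mu(dx)\qquad\text{on }(0,\infty)\times\mathbb R.\tag{2}$$

**Step 1: $w_a(t,x)=0$ whenever $t\ge a(x)$.** Around any point where $w_a\neq0$, take a rectangular neighbourhood $J\times K$ in $[0,\infty)\times\mathbb R$ on which $w_a\neq0$. By (E), $a(K)$ misses $J$. Since $a(K)$ is an interval, it lies wholly above or wholly below $J$. Thus $\mathbf 1_{\{t\ge a(x)\}}$ is locally constant on $\{w_a\ne0\}$.

It follows that $f=\mathbf 1_{\{t\ge a(x)\}}w_a$ is continuous and, by (2), that $Hf=0$ on $\{f\neq0\}$. Also $f(0,\cdot)=0$ by (E). The weak maximum principle, applied to $\pm f$, gives $f=0$.

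Together with (E) and Theorem 1, this shows that both $b=a$ and $b=r$ satisfy
$$w_b(t,x)=0\qquad\text{whenever }b(x)\le t\le\infty.\tag{3}$$
The rest of the proof uses only (3) and regularity, so it is symmetric in $a$ and $r$.

**Step 2: $w_b\ge0$ for $b\in\{a,r\}$.** Let $Q_b$ be the open set $\{(t,x):0<t<b(x)\}$. For $\varepsilon\ge0$ put
$$q_\varepsilon(t,x)=\int p\big(t-b(y),\,|x-y|+\varepsilon\big)\,\mu(dy).$$
Then $q_\varepsilon\uparrow q_0$ as $\varepsilon\downarrow0$, and Tonelli's theorem gives
$$w_b(t,x)=\varphi(x)-\int_0^t(p-q_0)(s,x)\,ds.\tag{4}$$

Fix $\varepsilon>0$. The kernel $p(t,|x|+\varepsilon)$ is bounded and continuous on $\mathbb R^2$. Off the ray $[0,\infty)\times\{0\}$ it is a smooth solution of the heat equation, with bounded derivatives. So $q_\varepsilon$ is bounded and continuous, vanishes at $t=0$, and satisfies $Hq_\varepsilon=0$ on $Q_b$.

For each $x$, (3) and (4) give $q_\varepsilon\le q_0=p$ for almost every $t>b(x)$. By continuity, $q_\varepsilon\le p$ everywhere outside $Q_b$. Thus $f=(q_\varepsilon-p)^+$ satisfies $Hf=0$ on $\{f>0\}$. It is continuous, also at $t=0$, because $0\le f\le q_\varepsilon$. The weak maximum principle gives $f=0$. Letting $\varepsilon\downarrow0$, we obtain
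$$q_0\le p.\tag{5}$$
By (4), $w_b$ is nonincreasing in $t$. Its limit is $0$ by (3), so $w_b\ge0$.

**Step 3: $w_a=w_r$.** The function $f=w_a-w_r$ vanishes at $t=0$. Where $f>0$, we have $w_a>0$ by Step 2, and hence $t<a(x)$ by (3). So (2) gives $Hf\le0$ on $\{f>0\}$. The weak maximum principle gives $w_a\le w_r$, and symmetry gives equality.

**Step 4: $a=r$.** Suppose not. By symmetry we may assume that $a(x)<r(x)$ for some $x$. Take $b=r$ in Step 2, and put $k=p-q_0$. The poles $(r(y),y)$ of the heat kernels in $q_0$ lie outside $Q_r$. So, by (5), $k$ is a nonnegative classical solution of $Hk=0$ on $Q_r$.

For $a(x)<t<r(x)$ we have $w_r(t,x)=w_a(t,x)=0$, so $k(t,x)=0$ by (4). By regularity and lower semicontinuity, $r$ has a positive lower bound on a neighbourhood of the segment from $0$ to $x$. Hence, for small $s>0$, the path
$$(t,x)\to(s,x)\to(s,0)$$
lies in $Q_r$, and the strong maximum principle gives $k(s,0)=0$. But as $s\downarrow0$ we have $p(s,0)\to\infty$, while $q_0(s,0)$ stays bounded because the poles stay away from the origin. This is a contradiction. ∎

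## 4. Proof of Theorem 3

We use the known observation that a jump in the barrier creates an atom; compare [GMO, proof of Lemma 1] and [BB].

Suppose that $r(x)<c<r(y)$ and that $r$ omits the value $c$ between $x$ and $y$. By reflection, assume that $x<y$. Let $z$ be the largest point of the closed set $[x,y]\cap\{r\le c\}$. Then $z<y$, $r(z)<c$, and $r>c$ on $(z,y]$.

Choose $c'\in(r(z),c)$. By regularity and lower semicontinuity, there are $\delta\in(0,c')$ and an open interval $U$ containing $0$ and $y$ such that $r>\delta$ on $U$. With positive probability, $B$ stays in $U$ during $[0,\delta]$, stays in $(z,y)$ during $[\delta,c']$, and then leaves $(z,y)$ through $z$ before time $c$. On this event $B_\tau=z$. So $\mu(\{z\})>0$, a contradiction.

The uniqueness assertion now follows from Theorems 1 and 2. ∎

## 5. Remarks on the hypotheses

**Remark 1 (regularity).** Some normalisation is necessary for uniqueness. If $\mu$ is uniform on $[-1,1]$, then $0\le w_r(t,x)\le\varphi(x)=0$ for $|x|\ge1$. So $r$ can be changed arbitrarily on $\{|x|>1\}$ without affecting (E). Regularity is likewise invoked in the proof of [GMO, Corollary 2].

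If $a$ is not assumed regular, our proof still gives $a=r$ on $I=\{\varphi>0\}$, the interior of the convex hull of the support of $\mu$. Indeed, $I$ is an interval containing $0$, and (E) forces $a$ and $r$ to be positive on $I$. This is all that Step 4 needs for $x\in I$.

**Remark 2 (infinite values).** In Theorem 2 it is enough to impose (E) at the points where $a(x)<\infty$, provided that there is at least one such point $x_0$. Step 1 and the monotonicity in Step 2 use nothing more.

By (1), each $w_a(t,\cdot)$ is 2-Lipschitz, and it vanishes at $x_0$ for large $t$. So it decreases, locally uniformly, to a finite limit $W\le\varphi$ with $W(x_0)=0$. Since $Hw_a\le0$, the limit $W$ is convex. A convex function bounded above on $\mathbb R$ is constant, so $W=0$. Thus (E) also holds, in the limiting sense, wherever $a(x)=\infty$.
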